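\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\s}{\sigma}
\newcommand{\D}{\Delta}

\newcommand{\tri}[3]{%
  \filldraw[fill=gray!30] (#1,#2) -- ++(1,0) -- ++(-1,1) -- cycle;
  \node[font=\scriptsize] at (#1+0.33,#2+0.33) {#3};}
\newcommand{\stage}[3]{%
\begin{tikzpicture}[x={(0.8cm,0cm)},y={(0.4cm,0.693cm)}]
  \draw (0,0)--(4,0)--(0,4)--cycle;
  \node[left,font=\scriptsize] at (0,0) {$B$};
  \node[right,font=\scriptsize] at (4,0) {$C$};
  \node[above,font=\scriptsize] at (0,4) {$A$};
  \tri{0}{0}{3}
  \ifnum#1>1 \draw (1,0)--(1,1)--(0,2); \fi
  \ifnum#1>2 \draw (1,1)--(1,2)--(0,3); \fi
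  \ifnum#1>3 \tri{1}{1}{2} \draw (2,0)--(2,1); \fi
  \ifnum#1>4 \tri{0}{3}{4} \draw (3,0)--(3,1)--(2,1); \draw (1,2)--(2,2); \fi
  \ifnum#1>5 \tri{3}{0}{1} \fi
  \draw[red,line width=1.8pt] #2;
  \node[below=3pt] at (2,0) {$#3$};
\end{tikzpicture}}

\title{\textsf{Acyclic systems of permutations, sorting, \\ and lozenge tilings}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A lozenge tiling of a triangle of size $n$ leaves a permutation of $[n]$ on each side. The \emph{2-D Acyclic System Theorem} of Ardila and Ceballos says that the triples obtained in this way are exactly the acyclic ones. We give a short, self-contained proof: we sort one permutation into another, following a schedule given by the third, and each step of the sorting lays down new tiles.

We also give short proofs of their theorems in higher dimensions: the permutations of a fine mixed subdivision determine its simplices, and the Acyclic System and Spread Out Simplices Conjectures hold for $n=3$. Our proof of the last statement needs no list of cases and produces a regular subdivision.
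\end{abstract}

\section{\textsf{Introduction}}

Ardila and Ceballos \cite{AC} attached to each fine mixed subdivision of the dilated simplex $n\D_{d-1}$ a \emph{system of permutations}, consisting of one permutation of $[n]$ for each edge. Their central theorem characterizes these systems for $d=3$, where the subdivisions are lozenge tilings. Its difficult half is the following problem: \textbf{given the three permutations, how does one build the tiling?} We show that a variant of bubble sort does it. Figure \ref{fig:sweep} shows the whole construction in an example.

\begin{figure}[ht]
\centering
\stage{1}{(1,0)--(0,1)--(0,4)}{\bar3\,1\,2\,4}\quad
\stage{2}{(1,0)--(1,1)--(0,2)--(0,4)}{1\,\bar3\,2\,4}\quad
\stage{3}{(1,0)--(1,2)--(0,3)--(0,4)}{1\,2\,\bar3\,4}

\medskip
\stage{4}{(2,0)--(2,1)--(0,3)--(0,4)}{1\,\bar2\,\bar3\,4}\quad
\stage{5}{(3,0)--(3,1)--(0,4)}{1\,\bar2\,\bar3\,\bar4}\quad
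\stage{6}{(4,0)--(0,4)}{\bar1\,\bar2\,\bar3\,\bar4}
\caption{Sorting $\s_{BA}=3124$ into $\s_{CA}=1234$ while marking the letters in the order $\s_{BC}=3241$. Each word describes the thick path above it, read from the bottom up.}
\label{fig:sweep}
\end{figure}

Here is an outline of the results, with the definitions postponed to the later sections.

\smallskip
\noindent\textbf{1.1. The two-dimensional theorem} is our main subject.

\begin{quote}
\textbf{Theorem \ref{thm:main}.} (2-D Acyclic System Theorem \cite[Theorem 4.2]{AC})
\emph{The systems of permutations of the lozenge tilings of $n\D_2$ are exactly the acyclic systems.}
\end{quote}

The proof in \cite{AC} inserts the color $n$ into a tiling of size $n-1$. It chooses that tiling to maximize the overlap of two families of paths, divides it into six regions, and locates a certain triangle among them by an argument which involves retiling. We know of no other proof; the recent papers \cite{Oh, Sch} rely on \cite{AC} for the existence of the tiling.

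The proof below never revises a tile and makes no extremal choice of tiling. It rests on one invariant of a word: \emph{every marked letter is a left-to-right maximum}. Sections \ref{sec:tilings} and \ref{sec:main} contain the complete argument and use no outside results. The idea of reading adjacent transpositions as rhombi swept out by a path is classical; see Elnitsky \cite{El}. What we add is a second move, which creates the triangles, and the rule for choosing between the two moves. For the easy direction we keep the crossing argument of \cite{AC}, counting rhombi as Schabanel does in \cite{Sch}.

\smallskip
\noindent\textbf{1.2. The simplex positions} in any dimension are the subject of Section \ref{sec:positions}.

\begin{quote}
\textbf{Theorem \ref{thm:positions}.} (Short version, \cite[Theorem 7.1]{AC})
\emph{The $n$ simplices of a fine mixed subdivision of $n\D_{d-1}$ can be read off from its system of permutations.}
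\end{quote}

\noindent This is immediate once the permutations are viewed as choices of diagonals in the square faces of $\D_{n-1}\times\D_{d-1}$, as in Santos \cite{Sa2}.

\smallskip
\noindent\textbf{1.3. Simplices of size three} are treated in Section \ref{sec:three}. The Acyclic System Conjecture of \cite{AC} extends Theorem \ref{thm:main} to all $d$; Santos \cite{Sa2} showed that it is false in general. The Spread Out Simplices Conjecture of Ardila and Billey \cite[Conjecture 7.1]{AB} predicts the possible positions of the simplices. Both were proved for $n=3$ in \cite{AC}, the second by combining Theorem \ref{thm:main} with a table of combinatorial types. We replace that combination by an explicit height function.

\begin{quote}
\textbf{Theorem \ref{thm:spread3}.} (Short version)
\emph{Any three spread out simplices in $3\D_{d-1}$ are the simplices of a regular fine mixed subdivision.}
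\end{quote}

\section{\textsf{Lozenge tilings and their colorings}}\label{sec:tilings}

Let $\D_2$ be a unit equilateral triangle with top vertex $A$, lower left vertex $B$, and lower right vertex $C$. We use the same letters to name the corners and sides of $n\D_2$. The triangular grid divides $n\D_2$ into $\binom{n+1}{2}$ upward and $\binom n2$ downward unit triangles. A \emph{rhombus} is the union of two adjacent unit triangles, and a \emph{lozenge tiling} is a tiling of $n\D_2$ by rhombi and upward unit triangles. It must have $\binom n2$ rhombi and $n$ triangles. We always number the triangles by $[n]=\{1,\dots,n\}$.

From the center of triangle $i$, draw three \emph{legs} through the midpoints of its sides. Whenever a leg enters a rhombus, continue it to the midpoint of the opposite side. The leg through the bottom side goes down one row at a time. It cannot enter a triangle, since the triangles have no top side, so it ends on $BC$. The other two legs never go down, so they meet this one only at their common starting point. The same holds in the other two directions by symmetry. Thus the legs form a tripod $Y_i$ with one foot on each side of $n\D_2$; this is the \emph{color} $i$ of \cite{AC}.

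A leg can be retraced uniquely from any unit edge that it crosses. Hence different tripods have different feet, and they meet only at centers of rhombi, with at most two tripods through each center.

\begin{definition}
A \emph{system of permutations} $\s$ on $n\D_2$ consists of three permutations $\s_{AB},\s_{BC},\s_{CA}$ of $[n]$, written as words. Their reverses are denoted $\s_{BA},\s_{CB},\s_{AC}$. The system is \emph{acyclic} if there are no $i, j$ such that $i$ precedes $j$ in all three of $\s_{AB},\s_{BC},\s_{CA}$. In the \emph{system of a tiling}, $\s_{PQ}$ lists the colors of the feet on the side $PQ$, from $P$ to $Q$.
\end{definition}

\section{\textsf{The acyclic system theorem in two dimensions}}\label{sec:main}

\begin{theorem}[2-D Acyclic System Theorem]\label{thm:main}
The systems of permutations of the lozenge tilings of $n\D_2$ are exactly the acyclic systems.
\end{theorem}

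\subsection{\textsf{From acyclic systems to sortings}}

We work with permutations of $[n]$, written as words, in which some letters are \emph{marked} with a bar. There are two moves:
\begin{itemize}
\item \emph{Mark}: replace an unmarked letter $i$ by $\bar\imath$.
\item \emph{Swap}: replace two adjacent letters $\bar\jmath\,k$ by $k\,\bar\jmath$, where $j$ is marked and $k$ is not.
\end{itemize}

\begin{definition}
A \emph{sorting} of a system $\s$ is a sequence of moves which starts at $\s_{BA}$ with no letter marked, ends at $\s_{CA}$ with every letter marked, and marks the letters in the order $\s_{BC}$.
\end{definition}

\begin{lem}\label{lem:sort}
Every acyclic system has a sorting.
\end{lem}

\begin{proof}
Rename the letters so that $\s_{CA}=12\dots n$, and call a letter of a word a \emph{record} if it exceeds all the letters to its left. We start at $\s_{BA}$ and make moves so that \emph{every marked letter is a record} at all times. Note that the unmarked letters always keep the relative order they have in $\s_{BA}$.

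Let $i$ be the first letter of $\s_{BC}$ that is still unmarked. If $i$ is a record of the current word, mark it. If not, let $j$ be the nearest letter to the left of $i$ with $j>i$. Then $j$ is marked, for otherwise $i$ would precede $j$ in each of $\s_{AB}$, $\s_{BC}$, and $\s_{CA}$. The letter $k$ right after $j$ satisfies $k\le i<j$, so it is not a record, and hence it is unmarked. Swap $\bar\jmath$ and $k$. Since $k<j$, every record remains a record.

Each move marks a letter or removes an inversion, so the process ends. At that point all the letters are marked. They are then all records, so the word is $12\dots n=\s_{CA}$.
\end{proof}

\subsection{\textsf{From sortings to tilings}}

\begin{lem}\label{lem:sweep}
A system which has a sorting is the system of a lozenge tiling.
\end{lem}

\begin{proof}
Draw a word with $t$ marked letters as a path from the point $(n-t)B+tC$ of the bottom side to the top corner $nA$. Reading the word from left to right, take a northeast step $A-B$ for each unmarked letter and a northwest step $A-C$ for each marked one. The moves act on the path as follows; see Figure \ref{fig:sweep}.
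\begin{itemize}
\item A swap pushes the path east across one rhombus. Each of the two steps involved goes to the opposite side of that rhombus.
\item Marking $i$ fixes the steps above step $i$. Step $i$ goes from the left side to the right side of an upward unit triangle, which we number $i$. Each step below it goes one unit east across a rhombus. These rhombi form a strip from the bottom of triangle $i$ to the $(t+1)$st unit edge of $BC$.
\end{itemize}
During a sorting, the path starts as the side $BA$, ends as the side $CA$, and only moves east. So the tiles that it crosses form a lozenge tiling of $n\D_2$.

The downward leg of $Y_i$ follows the strip below triangle $i$. Therefore the feet on $BC$ appear in the order of marking, which is $\s_{BC}$. Before $i$ is marked, step $i$ travels through rhombi, always to the opposite side, from its initial place on $BA$ to the left side of triangle $i$. Afterwards it travels in the same way from the right side of triangle $i$ to its final place on $CA$. Its midpoint thus follows the other two legs of $Y_i$. So the feet on $BA$ and on $CA$ spell the initial and final words, which are $\s_{BA}$ and $\s_{CA}$.
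\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every acyclic system comes from a tiling by Lemmas \ref{lem:sort} and \ref{lem:sweep}.

Conversely, consider a tiling. The tripod $Y_j$ cuts $n\D_2$ into three regions, each of which contains one corner and misses the opposite side. Any other tripod $Y_i$ touches all three sides, so it meets $Y_j$. There are $\binom n2$ pairs of tripods and only $\binom n2$ rhombi, so each pair meets exactly once. If $i$ preceded $j$ in $\s_{AB}$, $\s_{BC}$, and $\s_{CA}$, the feet of $Y_i$ would lie in three different regions of $Y_j$. Two legs of $Y_i$ would then meet $Y_j$, a contradiction.
\end{proof}

\section{\textsf{From permutations to simplex positions in any dimension}}\label{sec:positions}

Let $d\ge2$. Let $w_1,\dots,w_d$ be the standard basis of $\mathbb R^d$, let $\D_{d-1}$ be its convex hull, and let $v_1,\dots,v_n$ be the vertices of $\D_{n-1}$. A \emph{fine mixed subdivision} of $n\D_{d-1}$, or \emph{subdivision} for short, is a polyhedral subdivision whose cells are Minkowski sums $S_1+\dots+S_n$ of faces of $\D_{d-1}$ lying in independent affine subspaces.

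The only outside result we need is the standard dictionary known as the \emph{Cayley trick}; see \cite[Theorem 3.1]{HRS} and \cite[Theorem 2.6]{Sa1}. A subdivision has $n$ cells which are translates of $\D_{d-1}$, called its \emph{simplices}. Numbering them fixes an ordered decomposition $S_1+\dots+S_n$ of every cell, compatible with taking faces, such that the $i$th simplex has $S_i=\D_{d-1}$. The rule
\[
S_1+\dots+S_n\ \longmapsto\ \operatorname{conv}\{(v_i,w_a): w_a\in S_i\}
\]
gives a bijection between numbered subdivisions of $n\D_{d-1}$ and triangulations of $\D_{n-1}\times\D_{d-1}$, under which regular subdivisions correspond to regular triangulations.

An edge of a subdivision has \emph{color} $i$ if its summand $S_i$ is a segment. As we walk straight from $nw_a$ to $nw_b$, an edge of color $i$ changes the $i$th summand from $w_a$ to $w_b$ and leaves the others alone. So the colors that we see form a permutation $\s_{ab}$ of $[n]$. For $d=3$ this agrees with Section \ref{sec:tilings}, because the sides of triangle $i$ have color $i$ and opposite sides of a rhombus have the same color.

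\begin{definition}
A \emph{system of permutations} on $n\D_{d-1}$ is a family $\s=(\s_{ab})_{a\ne b\in[d]}$ of permutations of $[n]$ in which $\s_{ba}$ is the reverse of $\s_{ab}$. For $i\neq j$, the tournament $G_{ij}$ on $[d]$ has an arrow $a\to b$ when $i$ precedes $j$ in $\s_{ab}$. The system is \emph{acyclic} if every $G_{ij}$ is acyclic.
\end{definition}

The next observation can be found in \cite[Section 2.2]{Sa2}.

\begin{lem}\label{lem:diagonal}
In the system of a subdivision, $i$ precedes $j$ in $\s_{ab}$ if and only if $(v_i,w_b)$ and $(v_j,w_a)$ are joined by an edge of the corresponding triangulation.
\end{lem}

\begin{proof}
If $i$ precedes $j$, then a vertex between these two colors on the way from $nw_a$ to $nw_b$ has $S_i=w_b$ and $S_j=w_a$, which gives the required edge. If $j$ precedes $i$, we get the other diagonal of the square $v_iv_j\times w_aw_b$ instead. A triangulation cannot contain both.
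\end{proof}

\begin{theorem}[{\cite[Theorems 5.6 and 7.1]{AC}}]\label{thm:positions}
The system of a subdivision of $n\D_{d-1}$ is acyclic. For $j\ne i$, the $j$th summand of the $i$th simplex is $w_a$, where $a$ is the source of $G_{ij}$.
\end{theorem}

\begin{proof}
A tournament with a cycle has a $3$-cycle, so the first claim follows from Theorem \ref{thm:main} applied to the triangular faces of $n\D_{d-1}$. The $j$th summand of the $i$th simplex is some vertex $w_a$. The corresponding cell of the triangulation contains $(v_j,w_a)$ and all the $(v_i,w_b)$. By Lemma \ref{lem:diagonal}, $G_{ij}$ has an arrow $a\to b$ for every $b\ne a$.
\end{proof}

For any acyclic system, put
\[
U_a(i)=\{j\ne i: a\text{ is the source of }G_{ij}\},\qquad x^i=(|U_1(i)|,\dots,|U_d(i)|).
\]
Theorem \ref{thm:positions} says that the $i$th simplex of a subdivision is $x^i+\D_{d-1}$.

\begin{remark}
For $d=3$, the positions $x^i$ and one permutation determine the other two \cite[Theorem 4.3]{AC}. Indeed, $x^i_B$ counts the letters that follow $i$ in both $\s_{BC}$ and $\s_{BA}$. So we recover $\s_{BA}$ by inserting the letters in the order $\s_{CB}$, placing $i$ with $x^i_B$ letters to its right. The other cases are symmetric.
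\end{remark}

A \emph{subsimplex of size $k$} of $n\D_{d-1}$ is a set $m+k\D_{d-1}$, where $m\in\mathbb Z^d_{\ge0}$ has coordinate sum $n-k$. It contains $x+\D_{d-1}$ exactly when $x\ge m$ coordinatewise. A list of $n$ subsimplices of size $1$ is \emph{spread out} if, for every $k$, each subsimplex of size $k$ contains at most $k$ of them. The following is \cite[Theorem 8.5]{AC}; we condense the argument given there by phrasing it with partial orders.

\begin{prop}\label{prop:spread}
For every acyclic system, the simplices $x^i+\D_{d-1}$ are spread out.
\end{prop}

\begin{proof}
Write $i<_a j$ if $j\in U_a(i)$. This is a partial order, being the intersection of the linear orders $\s_{ab}$ for $b\ne a$. Given $m+k\D_{d-1}$, let $I=\{i:x^i\ge m\}$. We may assume that $I$ is nonempty; fix $i\in I$. For each $a$, choose a $<_a$-maximal element $j$ of $I$ with $i\le_a j$. Then $U_a(j)\subseteq U_a(i)\setminus I$, so $|U_a(i)\setminus I|\ge m_a$. The sets $U_1(i),\dots,U_d(i)$ are disjoint, so summing over $a$ gives $n-|I|\ge n-k$.
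\end{proof}

\section{\textsf{The two conjectures for simplices of size three}}\label{sec:three}

\subsection{\textsf{Acyclic systems}}

As in \cite{AC}, this case follows from Theorem \ref{thm:main} by duality.

\begin{theorem}[{\cite[Theorem 8.9]{AC}}]
Every acyclic system on $3\D_{d-1}$ is the system of a subdivision.
\end{theorem}

\begin{proof}
Let $\s^*_{ij}$ be the linear order on $[d]$ given by the acyclic tournament $G_{ij}$, so that $a$ precedes $b$ in $\s^*_{ij}$ exactly when $i$ precedes $j$ in $\s_{ab}$. Since $\s_{ab}$ is a linear order, $a$ cannot precede $b$ in all of $\s^*_{12},\s^*_{23},\s^*_{31}$. Hence $\s^*$ is the system of a tiling of $d\D_2$ by Theorem \ref{thm:main}. This tiling gives a triangulation of $\D_{d-1}\times\D_2$ and, after exchanging the factors, a subdivision of $3\D_{d-1}$; call its system $\tau$. By Lemma \ref{lem:diagonal}, the statements ``$a$ precedes $b$ in $\s^*_{ij}$'' and ``$i$ precedes $j$ in $\tau_{ab}$'' both say that $(v_i,w_b)$ and $(v_j,w_a)$ are joined by an edge. Therefore $\tau=\s$.
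\end{proof}

\subsection{\textsf{Spread out simplices}}

The next theorem is \cite[Theorem 8.11]{AC}, with the added conclusion of regularity. For general $n$ that conclusion fails, by an example of Yoo \cite[Section 8.1]{AC}. Following Develin and Sturmfels \cite{DS}, we think of a height function on $\D_2\times\D_{d-1}$ as a configuration of $d$ points in a plane.

\begin{theorem}\label{thm:spread3}
Three subsimplices of size $1$ of $3\D_{d-1}$ are the simplices of some subdivision if and only if they are spread out. In that case the subdivision may be taken to be regular.
\end{theorem}

\begin{proof}
The condition is necessary by Theorem \ref{thm:positions} and Proposition \ref{prop:spread}. For the converse, represent each given simplex $w_a+w_b+\D_{d-1}$ by a domino whose halves carry the letters $a$ and $b$, possibly equal. Being spread out means that the three dominoes are different and that no letter is on all three.

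Let $e_1,e_2,e_3$ be the standard basis of $\mathbb R^3$, and consider the regular hexagon whose vertices, in cyclic order, are
\[
e_1-e_2,\ \ e_1-e_3,\qquad e_2-e_3,\ \ e_2-e_1,\qquad e_3-e_1,\ \ e_3-e_2.
\]
Lay the $i$th domino on the two vertices of the form $e_i-e_j$. A domino shares at most one letter with each neighbor, and never the same letter with both. So we can turn the dominoes so that each shared letter faces the neighbor with which it is shared. Now every letter occupies an arc of consecutive vertices. This arc has at most three vertices, since four would require two equal dominoes. Let $a_{ij}$ be the letter on $e_i-e_j$, and let $h_a\in\mathbb R^3$ be the sum of the vertices occupied by $a$, with $h_a=0$ if there are none.

Vertices at distance $0,1,2,3$ around the hexagon have inner product $2,1,-1,-2$, respectively. If a vertex $r$ is in the arc of $a$, then $\langle r,h_a\rangle$ is $2$, $2+1$, $2+1+1$, or $2+1-1$, so it is at least $2$. If not, the arc contains at most one neighbor of $r$, so $\langle r,h_a\rangle\le1$. Hence
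\[
h_a(i)-h_a(j)\quad\text{attains its maximum over $a\in[d]$ only at }a=a_{ij}.
\]
This remains true after a small generic perturbation of the $h_a$. Lifting each $(v_j,w_a)$ to height $h_a(j)$ and projecting the lower faces then gives a regular triangulation of $\D_2\times\D_{d-1}$.

Fix $i$, and consider the function
\[
(v_j,w_a)\ \longmapsto\ h_a(i)-\max_{b}\big(h_b(i)-h_b(j)\big).
\]
It is a function of $a$ plus a function of $j$, so it extends to an affine function on $\D_2\times\D_{d-1}$. Its value is at most $h_a(j)$, with equality exactly when $j=i$ or $a=a_{ij}$. The vertices where equality holds therefore span a cell of the triangulation. The corresponding cell of the subdivision is $\D_{d-1}+\sum_{j\ne i}w_{a_{ij}}$, which is the $i$th given simplex.
\end{proof}

\end{document}
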